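\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\fm}{f_{\max}}

\title{Sharp bounds on the number of maximal sum-free sets\\ in groups of even and odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an Abelian group of order $n$, let $\mu(G)$ be the maximum size of a sum-free set in $G$, and let $\fm(G)$ count its maximal sum-free sets. Balogh, Garcia, Liu and Yang proved that $\fm(G)\le 2^{(1/2-c)\mu(G)}$, with $c>10^{-64}$, for large even-order groups $G\ne\Z_2^k$. We show that the optimal constant is $\frac12-\frac16\log_26=0.0691\ldots$. More precisely, $\fm(G)$ equals an explicit multiple of $6^{n/12}$, up to an error exponentially smaller than $6^{n/12}$. For example, $\fm(\Z_n)=(2+o(1))6^{n/12}$ when $12\mid n$.

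For odd $n$ we prove that $\fm(G)\le 3^{n/9+o(n)}$, which is tight whenever $9\mid n$. This determines the growth of the groups that Balogh, Garcia, Liu and Yang showed to be intermediate, and gives infinitely many different intermediate growth rates. It also leads to proofs of a conjecture of Liu and Sharifzadeh, and of one of Hassler and Treglown, for the remaining types of groups for which they had been neither proved nor refuted.

The main new tool is a sharp Moon--Moser type theorem for graphs whose vertices come in pairs of near-twins. The triangular prism is an extremal graph.
\end{abstract}

\section{Introduction}

A subset of an Abelian group is \emph{sum-free} if it contains no solution of $x+y=z$, and it is \emph{maximal} if no larger sum-free set contains it. Cameron and Erd\H os~\cite{CE} asked for the number of maximal sum-free subsets of $\{1,\dots,n\}$. Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST1,BLST2} showed that it is asymptotic to a constant times $2^{n/4}$, with the constant depending on $n$ modulo $4$.

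For a finite Abelian group $G$ of order $n$, write $\fm(G)$ for the number of maximal sum-free sets and $\mu(G)$ for the largest size of a sum-free set. The group is of \emph{type I$(p)$} if $p$ is the least prime divisor of $n$ with $p\equiv2\pmod 3$. In that case $\mu(G)=(p+1)n/(3p)$, by a theorem of Diananda and Yap~\cite{DY}. The value of $\mu(G)$ for all groups was found by Green and Ruzsa~\cite{GR}. We say that a family of groups has \emph{growth} $g$ if $\fm(G)=g^{(1+o(1))\mu(G)}$. Throughout, the asymptotic notation is uniform over groups of order $n$.

It was shown in~\cite{BLST2} that the growth never exceeds $3^{1/3}$ and that $\Z_2^k$ has growth $2^{1/2}$. Hassler and Treglown~\cite{HT1} obtained asymptotic formulas for $\fm(\Z_2^k)$ and $\fm(\Z_3^k)$. Liu and Sharifzadeh~\cite{LS} proved that $\fm(G)\le2^{(1/2-c)\mu(G)}$, with $c=10^{-4}$, for even-order groups having $o(n)$ elements of order two. Balogh, Garcia, Liu and Yang removed this last hypothesis, at a cost in the constant.

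\begin{theorem}[\cite{BGLY}]\label{thm:old}
For some $c>10^{-64}$, every sufficiently large even-order Abelian group $G\ne\Z_2^k$ satisfies $\fm(G)\le2^{(1/2-c)\mu(G)}$.
\end{theorem}

Our first result replaces this bound by a formula. Let $\tau(G)$ be the number of elements of order three in $G$. For a subgroup $H$ of index two, let $m(H)$ be the number of elements of order two in $G\setminus H$.

\begin{theorem}\label{thm:even}
Let $c=10^{-5}$. Every Abelian group $G\ne\Z_2^k$ of even order $n$ satisfies
\[
\fm(G)=\tau(G)\sum_{[G:H]=2}\Big(\frac23\Big)^{m(H)/2}\,6^{n/12}+O\big(6^{(1/12-c)n}\big).
\]
\end{theorem}

The coefficient of $6^{n/12}$ is at most $n^2$, and $\mu(G)=n/2$. So we obtain the following.

\begin{corollary}\label{cor:even}
Every even-order Abelian group $G\ne\Z_2^k$ satisfies $\fm(G)\le6^{n/12+o(n)}$. For cyclic groups,
\[
\fm(\Z_n)=\begin{cases}(2+o(1))\,6^{n/12}&\text{if }n\equiv0\pmod{12},\\ \big(2\sqrt{2/3}+o(1)\big)\,6^{n/12}&\text{if }n\equiv6\pmod{12}.\end{cases}
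\]
Consequently, the bound of Theorem~\ref{thm:old} holds if and only if $c<\frac12-\frac16\log_26=0.0691\ldots$.
\end{corollary}

More generally, Theorem~\ref{thm:even} is an asymptotic formula for every group with an element of order $12$, since such a group has a subgroup $H$ with $m(H)=0$. The same is true when $6\mid n$ and $G$ has $o(n)$ elements of order two. If $3\nmid n$, the main term vanishes, and $\fm(G)$ is exponentially smaller than $6^{n/12}$.

We turn to odd order, where the following conjecture was made.

\begin{conjecture}[\cite{LS}]\label{conj:LS}
If $G\ne\Z_2^k$ is of type I$(p)$, then $\fm(G)$ is exponentially smaller than $2^{\mu(G)/2}$.
\end{conjecture}

The case $p=5$ was proved in~\cite{LS}, and the case $p=2$ is Theorem~\ref{thm:old}. The conjecture was refuted in~\cite{BGLY} by the groups $\Z_3^2\oplus\Z_{23}\oplus\Z_q$, with $q\ge29$ prime. They were shown to satisfy $3^{n/9}\le\fm(G)\le3^{25n/216+o(n)}$, which places their growth strictly between $2^{1/2}$ and $3^{1/3}$. We show that the lower bound is the truth, in much greater generality.

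\begin{theorem}\label{thm:odd}
Every Abelian group $G$ of odd order $n$ satisfies $\fm(G)\le3^{n/9+o(n)}$. If moreover $9\mid n$, then $\fm(G)=3^{n/9+o(n)}$.
\end{theorem}

Thus, for $p\ge5$, the type I$(p)$ groups of order divisible by $9$ have growth exactly $3^{p/(3p+3)}$. Since $3^{17}<2^{27}$ and $3^{23}>2^{36}$, this is below $2^{1/2}$ for $p\le17$ and above it for $p\ge23$. Hence there are infinitely many intermediate growth rates, and Conjecture~\ref{conj:LS} holds for all groups of type I$(p)$ precisely when $p\in\{2,5,11,17\}$.

A set is \emph{distinct sum-free} if it contains no solution of $x+y=z$ with $x,y,z$ distinct. Let $\fm^*(G)$ count the maximal sets of this kind. Hassler and Treglown~\cite{HT2} conjectured that $\fm^*(G)=2^{\mu(G)/2+o(n)}$ for groups of type I$(p)$. The case $p=2$ was settled in~\cite{BGLY}, where counterexamples for each $p\ge23$ were also given. We prove the conjecture for the three remaining primes.

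\begin{theorem}\label{thm:distinct}
Let $G$ be of type I$(p)$ with $p\ge5$. If $p\in\{5,11,17\}$, then $\fm^*(G)=2^{\mu(G)/2+o(n)}$. If $p\ge23$, then $\fm^*(G)\le3^{n/9+o(n)}$, and this is tight when $9\mid n$.
\end{theorem}

As in~\cite{BLST1,BLST2,LS,BGLY}, containers reduce these problems to bounding the number $\mis(\Gamma)$ of maximal independent sets in a link graph $\Gamma$. Earlier arguments bound this number through the density, the triangles or the matchings of $\Gamma$. We use a symmetry instead. Every sum-free set of density above $1/3$ lies in a sum-free set that is closed under negation, and in the link graph on such a set the vertices $x$ and $-x$ are almost twins. The next definition records what we need of this.

\begin{defn}\label{def:paired}
A \emph{paired graph} is a simple graph together with a partition of its vertex set into \emph{parts} of size two (\emph{pairs}) and size one (\emph{singles}), such that
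\begin{itemize}
\item[(P1)] no pair is an edge;
\item[(P2)] the number of edges between any two pairs is $0$, $3$ or $4$;
\item[(P3)] each single is adjacent to both vertices or to neither vertex of each pair.
\end{itemize}
\end{defn}

\begin{theorem}\label{thm:paired}
Let $\Gamma$ be a paired graph with $N$ pairs and $m$ singles, no two singles being adjacent. Then
\[
\mis(\Gamma)\le6^{N/3}(4/3)^m\le6^{|V(\Gamma)|/6}.
\]
\end{theorem}

The \emph{prism} consists of triangles $u_1u_2u_3$ and $v_1v_2v_3$ and the edges $u_iv_i$. It is a paired graph with pairs $\{u_i,v_{i+1}\}$ (indices modulo $3$), and it has six maximal independent sets. So disjoint unions of prisms attain the bound. Liu and Sharifzadeh~\cite{LS} already observed that the link graph of one element of order three consists of prisms and degenerate prisms, and counted its maximal independent sets. What is new here is that every other link graph contributes exponentially less than $6^{n/12}$. For this we need a stability version of Theorem~\ref{thm:paired}, namely Lemma~\ref{lem:stab}.

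\paragraph{Organization.} Section~\ref{sec:paired} contains the graph theory, and Section~\ref{sec:prelim} connects it with sum-free sets. Theorems~\ref{thm:odd}, \ref{thm:distinct} and~\ref{thm:even} are proved in Sections~\ref{sec:odd}, \ref{sec:distinct} and~\ref{sec:even}, respectively.

\section{Maximal independent sets in paired graphs}\label{sec:paired}

We begin with two standard facts.

\begin{lemma}\label{lem:trace}
Let $\Gamma$ be a graph.
\begin{itemize}
\item[(i)] Every induced subgraph $\Gamma'$ of $\Gamma$ satisfies $\mis(\Gamma')\le\mis(\Gamma)$.
\item[(ii)] If $T\subseteq U\subseteq V(\Gamma)$, then at most $\mis(\Gamma-U)$ maximal independent sets $I$ satisfy $I\cap U=T$.
\end{itemize}
\end{lemma}

\begin{proof}
Each maximal independent set of $\Gamma'$ extends to one of $\Gamma$, and is recovered by intersecting with $V(\Gamma')$. This gives (i). In (ii), the set $I\setminus U$ is a maximal independent set of $\Gamma-U-N(T)$, so (i) applies.
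\end{proof}

Now let $\Gamma$ be a paired graph. If $x$ belongs to a pair, we write $x'$ for its partner and use the capital letter $X$ for the pair $\{x,x'\}$. Two parts are \emph{adjacent} if some edge joins them, and \emph{fully joined} if all possible edges between them are present. Put
\[
D(x)=N(x')\setminus N(x).
\]

\begin{lemma}\label{lem:D}
Let $X$ be a pair and let $I$ be a maximal independent set.
\begin{itemize}
\item[(i)] We have $y\in D(x)$ if and only if $y$ belongs to a pair and the edges between $X$ and $Y$ are exactly $xy'$, $x'y'$ and $x'y$. In particular, $y\in D(x)$ if and only if $x\in D(y)$. The vertices of $D(x)\cup D(x')$ lie in distinct pairs, and every other part adjacent to $X$ is fully joined to $X$.
\item[(ii)] If $x\in I$ and $x'\notin I$, then $I$ meets $D(x)$.
\item[(iii)] The family of pairs that $I$ meets determines the intersection of $I$ with every pair.
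\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate from (P1)--(P3). In (ii), the vertex $x'$ has a neighbour in $I$, and this neighbour is not adjacent to $x$. For (iii), suppose that $I$ meets $X$. We claim that $x'\notin I$ if and only if $I$ meets a pair containing a vertex of $D(x)$. One direction is (ii). The other holds because $x'$ is adjacent to both vertices of any such pair. The same criterion applies with $x$ and $x'$ exchanged.
\end{proof}

Set $a=6^{1/3}$ and $\Phi(\Gamma)=a^N(4/3)^m$. We shall use the estimates
\[
a^{-1}<0.5504,\quad a^{-2}<0.3029,\quad a^{-3}=\tfrac16,\quad a^{-4}<0.0918,\quad a^{-5}<0.0505,\quad \tfrac1{a-1}<1.224.
\]
The \emph{weight} of a union $U$ of $i$ pairs and $j$ singles is
\[
\wt(U)=a^{-i}(3/4)^j=\Phi(\Gamma-U)/\Phi(\Gamma).
\]
A \emph{pattern} is an ordered pair $(U,T)$, where $U$ is a non-empty union of parts and $T\subseteq U$. Its weight is $\wt(U)$. A set $I$ \emph{matches} the pattern if $I\cap U=T$. A \emph{cover} is a list of patterns such that every maximal independent set matches at least one of them. By Lemma~\ref{lem:trace}(ii), every cover satisfies
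\begin{equation}\label{eq:cover}
\mis(\Gamma)\le\sum_{(U,T)}\mis(\Gamma-U).
\end{equation}

Most of our covers are built from the following patterns. Let $X$ be a pair with $D(x)=\{y_1,\dots,y_p\}$ and $D(x')=\{z_1,\dots,z_q\}$. Let $C$ be a union, possibly empty, of parts fully joined to $X$. Write $Y_{\le i}=Y_1\cup\dots\cup Y_i$, and define $Z_{\le j}$ likewise. The \emph{standard patterns} for $X$ and $C$ are
\begin{align*}
&(X\cup C\cup Y_{\le p}\cup Z_{\le q},\ X),\\
&(X\cup C\cup Y_{\le i}\cup Z_{\le q},\ \{x,y_i\})\qquad(1\le i\le p),\\
&(X\cup C\cup Y_{\le p}\cup Z_{\le j},\ \{x',z_j\})\qquad(1\le j\le q).
\end{align*}
Every maximal independent set $I$ that meets $X$ matches one of them. This is clear if $X\subseteq I$. If $I\cap X=\{x\}$, then $I$ avoids $C$, $Z_{\le q}$ and $y_1',\dots,y_p'$. By Lemma~\ref{lem:D}(ii) it contains some $y_i$, and we take the least such $i$. The case $I\cap X=\{x'\}$ is symmetric.

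The standard patterns have total weight $a^{-1}\wt(C)E_a(p,q)$, where
\[
E_b(p,q)=b^{-p-q}+\sum_{i=1}^pb^{-i-q}+\sum_{j=1}^qb^{-p-j}=\frac{b^{-p}+b^{-q}-(3-b)b^{-p-q}}{b-1}.
\]
Since $u+v-uv\le1$ on $[0,1]^2$, we have
\begin{equation}\label{eq:E1}
E_b(p,q)\le\frac1{b-1}\qquad\text{for }1<b\le2.
\end{equation}
The function $u+v-(3-a)uv$ increases in both variables on $[0,1/a]^2$, so also
\begin{equation}\label{eq:E2}
E_a(p,q)\le E_a(2,1)=\frac{3+a}6<0.803\qquad\text{for }p\ge2,\ q\ge1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:paired}}

The second inequality holds because $4/3<6^{1/6}$. We prove $\mis(\Gamma)\le\Phi(\Gamma)$ by induction on the number of vertices, the empty graph being trivial. Deleting parts preserves the hypotheses. So by~\eqref{eq:cover} it is enough to find a cover of total weight at most $1$. In each case below we assume that no earlier case applies.

\paragraph{Case 1.} There is a single $\{v\}$.

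If $v$ is isolated, use the pattern $(\{v\},\{v\})$. If $v$ is adjacent to two pairs $X$ and $Y$, use $(\{v\},\varnothing)$ and $(\{v\}\cup X\cup Y,\{v\})$. Their total weight is $\frac34(1+a^{-2})<1$.

Otherwise $N(v)$ is one pair $X$, and every maximal independent set avoiding $X$ contains $v$. Use $(X\cup\{v\},\{v\})$ and the standard patterns for $X$ and $C=\{v\}$. By~\eqref{eq:E1}, the total weight is at most $\frac34a^{-1}(1+1.224)<1$.

\paragraph{Case 2.} Two pairs $X$ and $Y$ are fully joined.

Use $(X,\varnothing)$ and the standard patterns for $X$ and $C=Y$. The total weight is at most $a^{-1}+1.224a^{-2}<1$.

\paragraph{Case 3.} Some vertex $x$ has $|D(x)|\ge2$ and $|D(x')|\ge1$.

Use $(X,\varnothing)$ and the standard patterns for $X$ and $C=\varnothing$. By~\eqref{eq:E2}, the total weight is at most $1.803a^{-1}<1$.

\medskip
From now on the standard patterns are taken with $C=\varnothing$. Each pair $X$ is either \emph{one-sided}, meaning that $D(x)$ or $D(x')$ is empty, or \emph{balanced}, meaning that $|D(x)|=|D(x')|=1$. Its \emph{degree}, the number of pairs adjacent to it, is $|D(x)|+|D(x')|$. By Lemma~\ref{lem:D}(ii), every maximal independent set $I$ has the following property:
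\begin{equation}\label{eq:onesided}
\text{if $Y$ is one-sided, $D(y)\ne\varnothing$ and $y'\in I$, then $Y\subseteq I$.}
\end{equation}
Note also that if $Y\subseteq I$, then $I$ avoids every pair adjacent to $Y$.

\paragraph{Case 4.} Some pair $X$ has degree at most one.

If the degree is zero, use $(X,X)$. Otherwise we may assume that $D(x)=\{y\}$ and $D(x')=\varnothing$, so that $N(x)=\{y'\}$. A maximal independent set then meets $X\cup Y$ in one of $X$, $\{x,y\}$, $Y$ and $\{y'\}$.

If $Y$ is one-sided, then~\eqref{eq:onesided} excludes $\{y'\}$, and we have a cover of weight $3a^{-2}<1$. If $Y$ is balanced, let $D(y')=\{z\}$. Then $y$ is adjacent to both vertices of $Z$. So $(X\cup Y,X)$ and the three patterns $(X\cup Y\cup Z,T)$ with $T=\{x,y\}$, $Y$, $\{y',z\}$ form a cover. Its weight is $a^{-2}+3a^{-3}<1$.

\paragraph{Case 5.} Some pair $X$ is balanced.

Let $D(x)=\{y\}$, $D(x')=\{z\}$ and $U=X\cup Y\cup Z$. The standard patterns are $(U,X)$, $(U,\{x,y\})$ and $(U,\{x',z\})$, each of weight $1/6$. We have $N(x)=\{y',z,z'\}$ and $N(x')=\{z',y,y'\}$. Hence a maximal independent set avoiding $X$ contains $y'$, or contains $z'$, or meets $U$ in $\{y,z\}$. By the symmetry between $Y$ and $Z$, there are three subcases.

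\smallskip
(a) \emph{$Y$ is balanced and not adjacent to $Z$.} Let $D(y')=\{w\}$, so that $W$ is a fourth pair. As $y$ is adjacent to both vertices of $W$, the patterns
\begin{equation}\label{eq:path}
(X,\varnothing),\quad(U,X),\quad(U\cup W,\{x,y\}),\quad(U,\{x',z\})
\end{equation}
form a cover. Its weight is $a^{-1}+2a^{-3}+a^{-4}<0.98$.

\smallskip
(b) \emph{$Y$ and $Z$ are both one-sided.} If $y'\in I$, then $Y\subseteq I$ by~\eqref{eq:onesided}. Since $Y$ has degree at least two, all such sets $I$ match one pattern of weight $1/6$, on $Y$ and two adjacent pairs. The same holds for the sets containing $z'$. Together with $(U,\{y,z\})$ and the standard patterns, this gives a cover by six patterns of weight $1/6$.

\smallskip
(c) \emph{$Y$ is balanced and adjacent to $Z$.} Now $D(y')=\{\tilde z\}$ for some $\tilde z\in Z$. So $y$ is adjacent to both vertices of $Z$, and the intersection $\{y,z\}$ cannot occur. If $y'\in I$, then $I\cap U$ is $Y$ or $\{y',\tilde z\}$.

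Next we claim that $D(z')\subseteq\{y'\}$. We know that $x'\in D(z)$. If $Z$ is one-sided, then $D(z')=\varnothing$. If $Z$ is balanced, then $D(z)=\{x'\}$, and $y'\in D(\tilde z)$ forces $D(z')=\{y'\}$. This proves the claim. By Lemma~\ref{lem:D}(ii), if $z'\in I$ and $y'\notin I$, then $I\cap U=Z$. Again we have a cover by six patterns of weight $1/6$.

\paragraph{Case 6.} All pairs are one-sided.

Here we branch at minimum degree, as in Wood's proof~\cite{Wood} of the Moon--Moser theorem. Let $X$ have minimum degree $d\ge2$, with $D(x)=\{y_1,\dots,y_d\}$ and $D(x')=\varnothing$. A maximal independent set avoiding $X$ contains a neighbour $y_i'$ of $x$, and so contains $Y_i$ by~\eqref{eq:onesided}. For each $i$, these sets match one pattern of weight $a^{-d-1}$, on $Y_i$ and $d$ adjacent pairs. Adding the standard patterns gives a cover of weight
\[
da^{-d-1}+a^{-1}E_a(d,0).
\]
For $d=2$ this equals $4a^{-3}+a^{-2}<1$. For $d\ge3$ it is at most $3a^{-4}+1.224a^{-1}<1$. The proof is complete.\qed

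\subsection{A stability extension}

The next lemma gains a constant factor from each of many disjoint configurations. Its form is modelled on the stability lemmas for matchings in~\cite{BGLY}. A \emph{block} in a paired graph is a set of one of the following kinds.
\begin{itemize}
\item[(B1)] The union of two fully joined pairs.
\item[(B2)] The union of five distinct pairs $X,Y_1,Y_2,Z_1,Z_2$ with $y_1,y_2\in D(x)$ and $z_1,z_2\in D(x')$.
\item[(B3)] The union of four distinct pairs $X,Y,Z,W$ with $D(x)=\{y\}$, $D(x')=\{z\}$ and $w\in D(y')$.
\end{itemize}
A block remains a block when parts disjoint from it are deleted.

\begin{lemma}\label{lem:stab}
Let $\Gamma$ be as in Theorem~\ref{thm:paired}, and let $\theta=0.98$. If $\Gamma$ has at least $k$ disjoint blocks, then $\mis(\Gamma)\le\theta^k\Phi(\Gamma)$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. For $k\le0$ the claim follows from Theorem~\ref{thm:paired}. Otherwise fix $k$ disjoint blocks, and let $R$ be one of them.

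If $R$ is of kind (B2), then
\[
(X,\varnothing),\quad(R,X),\quad(X\cup Z_1\cup Z_2,\{x\}),\quad(X\cup Y_1\cup Y_2,\{x'\})
\]
is a cover of weight $a^{-1}+a^{-5}+2a^{-3}<\theta$. If $R$ is of kind (B3), then~\eqref{eq:path} is a cover of weight less than $\theta$. In both cases the patterns lie inside $R$, so the other $k-1$ blocks survive each deletion. By~\eqref{eq:cover} and induction, $\mis(\Gamma)\le\theta\cdot\theta^{k-1}\Phi(\Gamma)$.

If $R=X\cup Y$ is of kind (B1), use $(X,\varnothing)$ and the standard patterns for $X$ and $C=Y$. Each deleted pair outside $R$ destroys at most one further block, so it contributes a factor of at most $(a\theta)^{-1}$. Since $1.78<a\theta<2$, we get from~\eqref{eq:cover}, induction and~\eqref{eq:E1} that
\[
\frac{\mis(\Gamma)}{\theta^{k-1}\Phi(\Gamma)}\le a^{-1}+a^{-2}E_{a\theta}\big(|D(x)|,|D(x')|\big)\le a^{-1}+\frac{a^{-2}}{0.78}<\theta.\qedhere
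\]
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We use the theorem of Moon and Moser~\cite{MM} that $\mis(\Gamma)\le3^{|V(\Gamma)|/3}$ for every graph, and the theorem of Hujter and Tuza~\cite{HuT} that $\mis(\Gamma)\le2^{|V(\Gamma)|/2}$ for every triangle-free graph. We also use Kneser's theorem~\cite{Kn}: if $A$ and $B$ are non-empty subsets of a finite Abelian group and $K$ is the stabilizer of $A+B$, then $|A+B|\ge|A+K|+|B+K|-|K|$.

The following is a version of the classical argument behind the formula for $\mu(G)$; see~\cite{DY,GR}.

\begin{lemma}\label{lem:kneser}
Let $G$ be an Abelian group of order $n$. Every sum-free set of size greater than $n/3$ lies in a sum-free set $A$ with $A=-A$, which is a union of $(r+1)/3$ cosets of a subgroup of some index $r\equiv2\pmod3$.
\end{lemma}

\begin{proof}
Let $A_0$ be the given set, let $K$ be the stabilizer of $A_0-A_0$, and put $A=A_0+K$. Then $A-A=A_0-A_0$. This set is a union of cosets of $K$ and is disjoint from $A_0$, so it is disjoint from $A$. Hence $A$ is sum-free.

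Write $n=r|K|$ and $|A|=j|K|$. Kneser's theorem gives $|A-A|\ge(2j-1)|K|$, so $r\ge3j-1$. As $|A|>n/3$, we also have $r<3j$. Therefore $r=3j-1$ and $A=G\setminus(A-A)$. The last set is closed under negation.
\end{proof}

\subsection{Containers and link graphs}

We quote the container theorem of Green and Ruzsa~\cite{GR}, combined with Green's removal lemma~\cite{Green}, in the form given by Hassler and Treglown~\cite{HT2}.

\begin{lemma}[\cite{HT2}]\label{lem:container}
Let $\delta>0$, and let $G$ be an Abelian group whose order $n$ is large in terms of $\delta$. There is a family of at most $2^{\delta n}$ sets $A\cup B\subseteq G$, each with $A$ sum-free and $|B|\le\delta n$, such that every distinct sum-free set lies in one of them.
\end{lemma}

Enlarge $A$ by Lemma~\ref{lem:kneser} whenever $|A|>n/3$, and then list all subsets $S$ of $B\setminus A$. Since $(r+1)/(3r)\le2/5$ for $r\ge5$, this gives the following.

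\begin{lemma}\label{lem:family}
In the setting of Lemma~\ref{lem:container}, there is a family $\mathcal F$ of at most $2^{2\delta n}$ ordered pairs $(A,S)$ of disjoint subsets of $G$, with $A$ sum-free and $|S|\le\delta n$, such that:
\begin{itemize}
\item[(i)] every distinct sum-free set, and so every sum-free set, equals $S\cup I$ for some $(A,S)\in\mathcal F$ and some $I\subseteq A$;
\item[(ii)] if $(A,S)\in\mathcal F$ and $|A|>n/3$, then $A=-A$;
\item[(iii)] if $(A,S)\in\mathcal F$ and $|A|>2n/5$, then $A$ is the complement of a subgroup of index two.
\end{itemize}
\end{lemma}

For disjoint sets $A,S\subseteq G$, let $\Gamma_S[A]$ be the graph on $A$ in which distinct $x$ and $y$ are adjacent if one of $x+y$, $x-y$ and $y-x$ belongs to $S$. When $A$ and $S$ are sum-free, the \emph{link graph} $L_S[A]$ is the subgraph of $\Gamma_S[A]$ induced by those $x$ for which $S\cup\{x\}$ is sum-free. This is the link graph of~\cite{BLST1} with its looped vertices deleted.

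For $I\subseteq A$, the set $S\cup I$ is sum-free exactly when $I$ is an independent set of $L_S[A]$. So at most $\mis(L_S[A])$ maximal sum-free sets have the form $S\cup I$ with $I\subseteq A$.

When $A=-A$, let $P_S[A]$ be obtained from $\Gamma_S[A]$ by deleting all edges of the form $\{x,-x\}$. We partition its vertices into the sets $\{x,-x\}$, so that $x'=-x$.

\begin{lemma}\label{lem:link}
Let $A,S\subseteq G$ be disjoint, with $A=-A$.
\begin{itemize}
\item[(i)] $P_S[A]$ is a paired graph. If $S$ has no element of order two, then no two singles are adjacent.
\item[(ii)] Let $x$ and $y$ lie in different pairs. If $x+y\in-S$, then either $y\in D(x)$ or $X$ and $Y$ are fully joined. Conversely, if $y\in D(x)$, then $x+y\in-S$.
\item[(iii)] If $A$ and $S$ are sum-free, then $L_S[A]$ is an induced subgraph of $P_S[A]$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the parts containing $x$ and $y$ are different. They are adjacent exactly when one of $\pm x\pm y$ lies in $S$. If $-x-y\in S$, then $\{-x,-y\}$, $\{-x,y\}$ and $\{x,-y\}$ are all edges. Applying this to each choice of signs gives (P2), (P3) and the first half of (ii). The sum and the difference of two distinct singles have order two, which completes (i).

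If $y\in D(x)$, then one of $y-x$, $x+y$ and $-x-y$ lies in $S$. The first two do not, because $y$ is not adjacent to $x$. This completes (ii).

Finally, if $x$ and $-x$ are both vertices of $L_S[A]$, then none of $0$, $2x$ and $-2x$ lies in $S$. So they are not adjacent in $L_S[A]$, and (iii) follows.
\end{proof}

\section{The growth of odd-order groups}\label{sec:odd}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Fix $\delta>0$, and consider $(A,S)\in\mathcal F$ from Lemma~\ref{lem:family} with $S$ sum-free. If $|A|\le n/3$, then $\mis(L_S[A])\le3^{n/9}$ by the Moon--Moser theorem. Otherwise $A=-A$, and $|A|\le2n/5$ because $n$ is odd. By Lemma~\ref{lem:link}, Lemma~\ref{lem:trace}(i) and Theorem~\ref{thm:paired},
\[
\mis(L_S[A])\le\mis(P_S[A])\le6^{n/15}<3^{n/9},
\]
where the last step is $6^3<3^5$. Hence $\fm(G)\le2^{2\delta n}3^{n/9}$ for large $n$.

The lower bound is the construction used in~\cite{LS,BGLY}. If $9\mid n$, take a surjective homomorphism $\varphi\colon G\to\Z_3$ and an element $s$ of order three in its kernel. The set $\varphi^{-1}(1)$ is a union of $n/9$ cosets of $\langle s\rangle$. Choosing one element from each coset and adding $s$ produces $3^{n/9}$ sum-free sets. The union of any two of them contains three distinct elements $x$, $s$ and $x+s$. So they extend to different maximal sum-free sets, and also to different maximal distinct sum-free sets. Thus
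\begin{equation}\label{eq:lower}
\fm(G)\ge3^{n/9}\qquad\text{and}\qquad\fm^*(G)\ge3^{n/9}.\qedhere
\end{equation}
\end{proof}

\section{Maximal distinct sum-free sets}\label{sec:distinct}

In this section only, we use two further results. A graph $\Gamma$ with a perfect matching satisfies $\mis(\Gamma)\le2^{|V(\Gamma)|/2}$, by~\cite{BGLY}. A group of type I$(p)$ with $p\ge5$ satisfies $\fm^*(G)\ge2^{\mu(G)/2}$, by~\cite{HT2}.

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
We have $3^{n/9}<2^{\mu(G)/2}$ for $p\le17$, and the reverse inequality for $p\ge23$. In view of~\eqref{eq:lower} and the lower bound just quoted, it is enough to show that
\begin{equation}\label{eq:star}
\fm^*(G)\le2^{o(n)}\max\{3^{n/9},2^{\mu(G)/2}\}.
\end{equation}
Let $(A,S)\in\mathcal F$. Suppose that $S\cup I$ is a maximal distinct sum-free set, with $I\subseteq A$. Then $I$ is a maximal independent set in the subgraph of $\Gamma_S[A]$ induced by those $x$ for which $S\cup\{x\}$ is distinct sum-free. So there are at most $\mis(\Gamma_S[A])$ choices for $I$. If $|A|\le n/3$, this is at most $3^{n/9}$. We may therefore assume that $A=-A$. As $n$ is odd and $0\notin A$, there are no singles.

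If $0\in S$, then the pairs $\{x,-x\}$ form a perfect matching of $\Gamma_S[A]$, and $\mis(\Gamma_S[A])\le2^{\mu(G)/2}$.

If $0\notin S$, then a pair is an edge of $\Gamma_S[A]$ only if it contains some $x$ with $2x\in S$. There are at most $|S|$ such pairs, and an independent set meets each of them in one of three ways. Deleting them leaves an induced subgraph of $P_S[A]$. By Lemma~\ref{lem:trace} and Theorem~\ref{thm:paired},
\[
\mis(\Gamma_S[A])\le3^{|S|}6^{|A|/6}\le3^{\delta n}2^{\mu(G)/2}.
\]
Summing over $\mathcal F$ and letting $\delta\to0$ gives~\eqref{eq:star}.
\end{proof}

\section{The formula for even-order groups}\label{sec:even}

Throughout this section, $G\ne\Z_2^k$ has even order $n$, and $c=10^{-5}$. We first show that only the link graphs of single elements of order three can contribute to the main term.

\begin{proposition}\label{prop:gap}
Let $H$ be a subgroup of index two, let $A=G\setminus H$, and let $S\subseteq H$ be sum-free. Unless $S$ consists of one element of order three,
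\[
\mis(L_S[A])\le6^{(1/12-2c)n}.
\]
\end{proposition}

\begin{proof}
We may assume that $S\ne\varnothing$. The graph $P_S[A]$ has $m=m(H)$ singles and $N=(n/2-m)/2$ pairs. Note that $1/12-2c>0.083$.

\paragraph{Case 1.} $S$ contains an element $u$ of order two.

Delete from $P_S[A]$ all pairs $\{x,-x\}$ with $2x=u$, and call the resulting paired graph $\Gamma$. No deleted vertex belongs to $L_S[A]$, so it suffices to bound $\mis(\Gamma)$.

For each pair $X$ of $\Gamma$, the set $X+u$ is a different pair of $\Gamma$, fully joined to $X$. So the pairs fall into at most $N/2$ couples, and an independent set meets at most one pair of each couple. By Lemma~\ref{lem:D}(iii), a maximal independent set has at most $3^{N/2}$ possible intersections with the union of the pairs.

The singles induce a triangle-free graph. Indeed, a triangle $v_1v_2v_3$ would give the relation $(v_1+v_2)+(v_2+v_3)=v_1+v_3$ in $S$. Lemma~\ref{lem:trace}(ii) and the Hujter--Tuza theorem now give $\mis(\Gamma)\le3^{N/2}2^{m/2}$. As a function of $m$ this bound is increasing. So if $m\le n/8$, then
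\[
\mis(\Gamma)\le3^{3n/32}2^{n/16}<6^{0.082n}.
\]

Suppose that $m>n/8$. The singles form a coset of $\{h\in H:2h=0\}$, so $m=|H|/|2H|$. Moreover $A=v+H$ for any single $v$, so $2A=2H$. Since $G\ne\Z_2^k$, it follows that $|2H|\in\{2,3\}$, and
\[
(m,N)=(n/4,\,n/8)\qquad\text{or}\qquad(m,N)=(n/6,\,n/6).
\]

If every element of $S$ has order two, then $x$ and $-x$ always have the same neighbours. Deleting one vertex from each pair does not change $\mis(\Gamma)$. Hence $\mis(\Gamma)\le3^{(N+m)/3}\le3^{n/8}<6^{0.08n}$.

Otherwise take $s\in S$ with $2s\ne0$. Then $2H=\{0,2s,-2s\}$, so each pair $X$ contains a vertex $x$ with $2x=2s$. The element $v_X=x-s$ is a single, fully joined to $X$, and different pairs give different singles. Consider a maximal independent set $I$ that meets a prescribed family of $j$ pairs and no other pair. Its intersection with the pairs is determined. The rest of $I$ is a maximal independent set in a prescribed triangle-free graph on at most $m-j$ singles. Each couple contributes either no pair or one of two pairs, so
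\[
\mis(\Gamma)\le2^{m/2}\big(1+2\cdot2^{-1/2}\big)^{N/2}.
\]
For both values of $(m,N)$, this is less than $6^{0.08n}$.

\paragraph{Case 2.} $S$ has no element of order two.

Now Theorem~\ref{thm:paired} and Lemma~\ref{lem:stab} apply to $\Gamma=P_S[A]$, and $\mis(L_S[A])\le\mis(\Gamma)$. Since $4/3<0.99\cdot6^{1/6}$, we have $\Phi(\Gamma)\le0.99^m\,6^{n/12}$. Note also that $0.99^{1/50}<0.98^{1/500}<6^{-2c}$. So we are done if $m\ge n/50$, and we are also done if $\Gamma$ has at least $n/500$ disjoint blocks.

Let $\Lambda=\{x\in A:2x\in S\}$. No element of $\Lambda$ is a vertex of $L_S[A]$. If $|\Lambda|\ge n/10$, then the Moon--Moser theorem gives $\mis(L_S[A])\le3^{2n/15}<6^{0.082n}$. We may therefore assume that
\[
m<n/50\qquad\text{and}\qquad|\Lambda|<n/10.
\]
We shall find a set $Q\subseteq H$ with $|Q|\le5$, and at least $n/10$ \emph{good} elements $x\in A$, such that for each good $x$ the set $(x+Q)\cup(-x-Q)$ contains a block. This suffices. Indeed, each of these sets meets those of at most $2|Q|^2\le50$ good elements, including its own, so a greedy choice gives at least $n/500$ disjoint blocks.

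Suppose first that $S$ contains distinct elements $s$ and $t$. Let $Q=\{0,\pm s,\pm t\}$. Call $x$ good if $x+Q$ contains no single and neither $x$ nor $-x$ lies in $\Lambda$. There are at least $n/2-5m-2|\Lambda|>n/10$ good elements. For good $x$, the vertices
\[
-x-s,\qquad-x-t,\qquad x-s,\qquad x-t
\]
lie in pairs other than $X$. If one of these pairs is fully joined to $X$, we have a block of kind (B1). Otherwise, by Lemma~\ref{lem:link}(ii), the first two vertices lie in $D(x)$ and the last two lie in $D(x')$. By Lemma~\ref{lem:D}(i), we then have a block of kind (B2).

It remains to treat $S=\{s\}$, where $s$ has order at least four. Let $Q=\{-s,0,s,2s\}$. Call $x$ good if $2x+js\ne0$ for all $-2\le j\le4$. If $2x+js=0$, then $x+\frac j2s$ is a single when $j$ is even, and $x+\frac{j+1}2s\in\Lambda$ when $j$ is odd. So there are at least $n/2-4m-3|\Lambda|>n/10$ good elements. For good $x$, the vertices
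\[
x,\qquad y=-x-s,\qquad z=x-s,\qquad w=-x-2s
\]
lie in four distinct pairs, and $x+y=x'+z=y'+w=-s$. If two of these pairs are fully joined, we have a block of kind (B1). Otherwise Lemma~\ref{lem:link}(ii) gives $D(x)=\{y\}$, $D(x')=\{z\}$ and $w\in D(y')$, so we have a block of kind (B3).
\end{proof}

To extract the main term, we follow the scheme that Hassler and Treglown~\cite{HT1} used for $\Z_2^k$. The description of the link graph in the proof below appears in~\cite{LS}.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We may assume that $n$ is large. Call a maximal sum-free set $M$ \emph{principal} if, for some subgroup $H$ of index two, $M\cap H$ consists of one element of order three.

We first bound the number of sets that are not principal. Apply Lemma~\ref{lem:family} with $2^{2\delta}=6^c$, and consider $(A,S)\in\mathcal F$ with $S$ sum-free. If $|A|\le2n/5$, then $\mis(L_S[A])\le3^{2n/15}<6^{(1/12-2c)n}$. Otherwise $A=G\setminus H$ for a subgroup $H$ of index two, and $M\cap H=S$ for every set $M=S\cup I$ with $I\subseteq A$. If such an $M$ is not principal, then Proposition~\ref{prop:gap} applies. Hence at most $6^{(1/12-c)n}$ maximal sum-free sets are not principal.

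Now fix a subgroup $H$ of index two and an element $s$ of order three. Necessarily $s\in H$. Put $A=G\setminus H$, and partition $A$ into the sets
\[
O_x=(x+\langle s\rangle)\cup(-x+\langle s\rangle).
\]
No edge of $L_{\{s\}}[A]$ joins two different sets $O_x$. If $2x\notin\langle s\rangle$, then $O_x$ induces two triangles joined by the matching $y\mapsto s-y$, which is a prism. If $2x\in\langle s\rangle$, then $O_x=\{v,v+s,v+2s\}$ for a unique element $v$ of order two. Here $2(v+2s)=s$, so only the edge $\{v,v+s\}$ remains in the link graph. There are $m(H)$ sets of this second kind. Therefore
\begin{equation}\label{eq:main}
\mis(L_{\{s\}}[A])=2^{m(H)}\,6^{(n/2-3m(H))/6}=(2/3)^{m(H)/2}\,6^{n/12}.
\end{equation}

Every maximal sum-free set $M$ with $M\cap H=\{s\}$ has the form $I\cup\{s\}$, where $I$ is a maximal independent set of $L_{\{s\}}[A]$. Conversely, let $I$ be such an independent set, and suppose that the sum-free set $I\cup\{s\}$ is not maximal. Then $I\cup\{s,t\}$ is sum-free for some $t\in H\setminus\{s\}$, and $I$ is a maximal independent set of $L_{\{s,t\}}[A]$. By Proposition~\ref{prop:gap}, this happens for at most $n\cdot6^{(1/12-2c)n}$ sets $I$. So~\eqref{eq:main} counts the maximal sum-free sets with $M\cap H=\{s\}$, up to this error.

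Finally, a principal set $M$ determines $H$, and hence $s$. To see this, let $M\cap H=\{s\}$, and let $H'\ne H$ be another subgroup of index two. The set $H'\setminus H$ has $n/4$ elements and is a union of sets $O_x$, each of which meets $M$. So $|M\cap H'|\ge n/24>1$.

There are at most $n^2$ choices of $(H,s)$. Summing~\eqref{eq:main} over them gives the main term of the theorem, and the total error is at most
\[
6^{(1/12-c)n}+n^3\,6^{(1/12-2c)n}=O\big(6^{(1/12-c)n}\big).\qedhere
\]
\end{proof}

\end{document}
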